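\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsfonts, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[On maps preserving invariant $(p,p)$-forms]{On the rigidity of holomorphic maps preserving invariant $(p,p)$-forms on Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Mok's problem on germs of holomorphic maps that preserve invariant $(p,p)$-forms.
In the first part, we consider the equation $\omega_D^p=\sum_j\lambda_jF_j^*\omega_{\Omega_j}^p$ with $\lambda_j>0$, where $D$ and the $\Omega_j$ are irreducible bounded symmetric domains.
For $1\le p<\dim D$, with no restriction on the ranks or dimensions of the targets, we prove that every $F_j$ contributing to the sum is a holomorphic isometry up to a constant. It is therefore totally geodesic if $D$ has rank at least two.

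In the second part, we determine all linear relations among pull-backs of invariant forms under local biholomorphisms into irreducible Hermitian symmetric spaces of dimension at least two, of compact or noncompact type.
It follows that an algebraic correspondence on a finite-volume quotient of $D$, $\dim D\ge2$, is modular as soon as it preserves one nonzero invariant form of positive degree.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec:1}
In \cite{CU03}, Clozel and Ullmo reduced the characterization of modular correspondences on a quotient of a bounded symmetric domain $D$ to the study of germs of holomorphic maps from $D$ to a product $D^m$ that preserve either the K\"ahler form or the volume form.
The K\"ahler form was treated by Clozel-Ullmo \cite{CU03}, Mok \cite{Mok12} and Yuan-Zhang \cite{YZ12}, and recently, for more general reducible targets, by Yuan-Zhang \cite{YZ26} and Xiao \cite{X26}.
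The volume form was treated by Mok-Ng \cite{MN12}.
The analogues for spaces of compact type are due to Huang-Yuan \cite{HY14} and Fang-Huang-Xiao \cite{FHX20}, respectively.
Mok \cite{Mok11} raised the corresponding question for invariant $(p,p)$-forms of intermediate degree.
Yuan \cite{Y17} studied it in the form
\begin{equation}\label{Eq:Main}
\omega_D^p=\sum_{j=1}^m\lambda_j\,F_j^*\omega_{\Omega_j}^p,\qquad \lambda_j>0,
\end{equation}
where $D,\Omega_1,\ldots,\Omega_m$ are irreducible bounded symmetric domains.
He proved total geodesy for all $p$ when these domains are balls, and for sufficiently large $p$ when $\Omega_1=\cdots=\Omega_m=D$ has rank $\ge2$.

Here $\omega_\Omega=-\sqrt{-1}\partial\overline\partial\log h_\Omega(z,\overline z)$ is the K\"ahler form of the canonical metric $g_\Omega$, and $h_\Omega$ is the generic norm.
On an irreducible space of compact type we use the dual normalization.
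A form is called \emph{invariant} if the identity component of the isometry group preserves it.

We use a property of $h_\Omega$ also used by Chan \cite{Ch18}, following Chan-Mok \cite{CM17}, to describe holomorphic isometries of balls.
The polynomial $h_\Omega$ is a signed sum of squares of the components of the minimal embedding of the compact dual, so the polarized functional equation of an isometry is a statement about hyperplane sections.
For $p\ge2$, Eq.~\eqref{Eq:Main} gives no functional equation for the potentials.
The hyperplane sections are still present, however, as the poles of the polarized forms. We recover the functional equations by comparing multiplicities along them.

The main result of the first part is the following.

\begin{theorem}\label{Thm:A}
Let $D$ be an irreducible bounded symmetric domain of dimension $n\ge2$, and let $U\subset D$ be a connected open set.
Let $F_j:U\to\Omega_j$, $1\le j\le m$, be holomorphic maps into irreducible bounded symmetric domains satisfying Eq.~\eqref{Eq:Main} for some $p$ with $1\le p\le n$.
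If $p=n$, assume that $\dim\Omega_j\le n$ for all $j$.
Then each $F_j$ satisfies one of the following:
\begin{enumerate}
\item $dF_j$ has rank $<p$ everywhere;
\item $F_j$ extends to a holomorphic isometric embedding $(D,k_jg_D)\to(\Omega_j,g_{\Omega_j})$ for some positive integer $k_j$.
\end{enumerate}
The sum of $\lambda_jk_j^p$ over the maps of type $(2)$ equals $1$.
If $D$ has rank $\ge2$, these maps are totally geodesic.
\end{theorem}

The main results of the second part are as follows.

\begin{theorem}\label{Thm:B}
Let $M_0,\ldots,M_m$ be irreducible Hermitian symmetric spaces of the same dimension $n\ge2$, each of compact or noncompact type.
Let $\eta_j$ be an invariant $(p,p)$-form on $M_j$, $p\ge1$, and let $F_j:U\to M_j$ be holomorphic maps of generic rank $n$ on a domain $U\subset\mathbb C^n$.
Call $i$ and $j$ congruent if $F_i=\Psi\circ F_j$ for a holomorphic isometry $\Psi:M_j\to M_i$.
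If $\sum_jF_j^*\eta_j=0$, then $\sum_{j\in C}F_j^*\eta_j=0$ for every congruence class $C$.
\end{theorem}

\begin{corollary}\label{Cor:Self}
Let $M$ be an irreducible Hermitian symmetric space of dimension $n\ge2$, of compact or noncompact type.
Let $\eta\ne0$ be a $(p,p)$-form, $p\ge1$, preserved by all holomorphic isometries of $M$.
Suppose that $F_1,\ldots,F_m$ are holomorphic maps of generic rank $n$ from a connected open subset of $M$ to $M$, and that $\sum_j\lambda_jF_j^*\eta=c\,\eta$ with $\lambda_j>0$ and $c\in\mathbb C$.
Then every $F_j$ extends to a holomorphic isometry of $M$.
\end{corollary}

\begin{corollary}\label{Cor:Mod}
Let $D$ be an irreducible bounded symmetric domain of dimension $\ge2$, let $\Gamma\subset\mathrm{Aut}(D)$ be a torsion-free lattice, and let $\eta\ne0$ be an $\mathrm{Aut}(D)$-invariant $(p,p)$-form, $p\ge1$.
Let $Z\subset(D/\Gamma)^2$ be an irreducible algebraic subvariety whose projections $\mathrm{pr}_1,\mathrm{pr}_2$ are dominant and generically finite.
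If $\mathrm{pr}_{1*}\mathrm{pr}_2^*\eta$ is a constant multiple of $\eta$, then $Z$ is a modular correspondence.
\end{corollary}

\begin{remark}\text{}
\begin{enumerate}
\item[(1)] Conversely, maps as in the conclusion of Theorem \ref{Thm:A} satisfy Eq.~\eqref{Eq:Main}.
For $D=\mathbb B^n$ total geodesy fails, because of the nonstandard isometries of Mok \cite{Mok16}.
For $n=1$ the theorem fails, because of his root embeddings \cite{Mok12}.
\item[(2)] We claim nothing new for $p=1$, or for the volume form when $\Omega_j=D$.
We also recall later work of C.~Ding and Y.~Yuan on Eq.~\eqref{Eq:Main} with $\Omega_j=D$, for which we cannot give a reference, and we claim no priority in that case.
The points of the present article are the arbitrary targets in Theorem \ref{Thm:A}, and the intermediate degrees in compact type and the arbitrary invariant forms in Theorem \ref{Thm:B}.
\item[(3)] We do not settle Eq.~\eqref{Eq:Main} when $p=n$ and some $\dim\Omega_j>n$. In that case we prove only algebraicity; see Lemma \ref{Lem:Alg} and Remark \ref{Rem:Top}.
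\end{enumerate}
\end{remark}

\section{Preliminaries}\label{Sec:2}
\subsection{On the incidence divisor of the minimal embedding}
Let $D\Subset V=\mathbb C^n$ be an irreducible bounded symmetric domain of rank $r$ in its Harish-Chandra realization, with compact dual $X\supset V$.
Denote the conjugate spaces by $V'$ and $X'$.
We polarize by replacing $(z,\overline z)$ with independent variables $(x,y)\in X\times X'$.
For a function $H(x,y)$ we put
\[ \omega_H:=-\partial_x\partial_y\log H, \]
a bilinear form on $T_x\times T_y$.
We write $\omega_H^p$ for the form $\det\big(\omega_H(\alpha_i,\beta_k)\big)_{1\le i,k\le p}$ on pairs of $p$-tuples.

If $[1,G_1,\ldots,G_{N'}]$ is the minimal embedding of $X$, suitably normalized, then the generic norm is
\[ h(x,y)=1+\sum_{l=1}^{N'}(-1)^{\deg G_l}G_l(x)\overline{G_l}(y) \]
(cf. \cite[Section 2]{Ch18}).
Let $\mathscr D\subset X\times X'$ be the closure of $\{h=0\}$.
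Its fibres $\mathscr D_x$ and $\mathscr D_y$ are hyperplane sections.
The diagonal action of $\mathrm{Aut}_0(D)$ on $X\times X'$ extends to the complexified group $G$.

Fix a minimal tripotent $e\in V$, that is, a unit characteristic vector.
Let $V=V_2\oplus V_1\oplus V_0$ be its Peirce decomposition, where $V_2=\mathbb Ce$, and put $\rho:=\dim V_1$. If $n\ge2$, then $\rho\ge1$.
We use two classical facts (cf. \cite{Lo77, Wo72}).
\begin{enumerate}
\item[(H1)] The complement of $\mathscr D$ is a $G$-orbit. For $g\in G$, the quotient $h(gx,gy)/h(x,y)$ is a function of $x$ times a function of $y$.
The fibres of $\mathscr D$ are reduced and irreducible.
The orbit $\mathscr D^\circ$ of $(e,\overline e)$ is open in $\mathscr D$, and $\mathscr D\smallsetminus\mathscr D^\circ$ has codimension $\ge3$ in $X\times X'$.
\item[(H2)] $D_0:=D\cap V_0$ is irreducible of rank $r-1$, or a point if $r=1$. Its generic norm $h_0$ is the restriction of $h$.
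At the point $(e+a,(1-t)\overline e+b)$, where $a\in V_0$, $b\in V_0'$ and $t\in\mathbb C$, we have
\begin{equation}\label{Eq:Peirce}
h=t\,h_0(a,b),\qquad \omega_h=t^{-2}\oplus t^{-1}L(a,b)\oplus\omega_{h_0}(a,b)
\end{equation}
with respect to the Peirce decomposition. The form $L(a,b)$ is nondegenerate where $h_0(a,b)\neq0$.
\end{enumerate}
The second formula in Eq.~\eqref{Eq:Peirce} holds because $\omega_h$ is the inverse of the Bergman operator, which is multiplicative on orthogonal pairs.

On $\mathscr D^\circ$ let $\mathcal H:=\ker\partial_xh$ and $\mathcal H':=\ker\partial_yh$. These are the tangent bundles of the fibres $\mathscr D_y$ and $\mathscr D_x$.
The \emph{Levi form} is the restriction of $\partial_x\partial_yh$ to $\mathcal H\times\mathcal H'$. Denote its kernels by $\mathcal N$ and $\mathcal N'$.
At $(e+a,\overline e+b)$ we have $\mathcal H=V_1\oplus V_0$, since $h$ is even in the $V_1$-variables.
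By Eq.~\eqref{Eq:Peirce}, the Levi form there is $-h_0L\oplus0$, so $\mathcal N=V_0$.
Hence $\mathcal N\oplus\mathcal N'$ is tangent to a foliation of $\mathscr D^\circ$, whose leaves are locally the $G$-translates of $(e+V_0)\times(\overline e+V_0')$.

Let $\alpha$ and $\beta$ be local sections of $\mathcal H$ and $\mathcal H'$.
Along $\mathscr D_y$ the section $\beta$ takes values in the fixed space $T_yX'$, so the derivative $\partial_\alpha\beta$ is defined.
Differentiating $\partial_yh(\beta)=0$ shows that $\partial_\alpha\beta\in\mathcal H'$ whenever $\alpha$ and $\beta$ are Levi-orthogonal.

\begin{lemma}\label{Lem:Gauss}
Let $r\ge2$. Then $\mathcal H'$ is spanned by $\mathcal N'$ and the vectors $\partial_\alpha\beta$, where $\alpha$ and $\beta$ are local sections of $\mathcal H$ and $\mathcal N'$.
\end{lemma}
\begin{proof}
Fix $y$.
The map $x\mapsto[\partial_yh(x,y)]$ is equivariant under the stabilizer of $y$. It sends $\mathscr D_y^\circ$ onto the highest weight variety $\mathscr C\subset\mathbb P(T_y^*X')$.
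Its differential is the Levi form, so the affine tangent space of $\mathscr C$ is the annihilator of $\mathcal N'$.
A vector in this annihilator that kills every $\partial_\alpha\beta$ lies in the kernel of the second fundamental form of $\mathscr C$.
The variety $\mathscr C$ is smooth, spans $\mathbb P(T_y^*X')$ and has dimension $\rho<n-1$.
Its Gauss map is therefore finite \cite[Chapter I]{Zak93}, and by homogeneity it is an immersion.
So such a vector is a multiple of $\partial_yh$, whose kernel is $\mathcal H'$.
\end{proof}

\subsection{On kernels and mixed divisors}
Let $Y,Y'$ be normal irreducible projective varieties.
A prime divisor of $Y\times Y'$ is called \emph{mixed} if it dominates both factors. The other prime divisors have the form $W\times Y'$ or $Y\times W'$.
A \emph{kernel} is a nonzero element of $\mathbb C(Y)\otimes_{\mathbb C}\mathbb C(Y')$, or equivalently a nonzero rational function without mixed poles.

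We also call a nonzero finite sum $\sum a_i(x)b_i(y)$ of products of germs of algebraic functions an \emph{algebraic kernel}.
Finitely many algebraic kernels on $S\times V'$, where $S$ is a germ of an algebraic submanifold of $V$, become kernels on a product of normal finite covers of $X'$ and of the Zariski closure of $S$.
Identities between them then hold on all branches.

\begin{lemma}\label{Lem:Kernel}
\begin{enumerate}
\item A nonzero rational function without mixed zeros or poles has the form $u(x)v(y)$.
\item If $K_j$ are kernels, $c_j>0$ and $\sum c_j\omega_{K_j}=0$, then $\omega_{K_j}=0$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the quotient of the restrictions to two general fibres $\{x\}\times Y'$ has trivial divisor, so it is constant.
For (2), let $\zeta$ be a local equation at a general point of a mixed divisor $E$. Both $\partial_x\zeta$ and $\partial_y\zeta$ are nonzero there, by generic smoothness.
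The double pole of $\sum c_j\omega_{K_j}$ along $E$ is $(\sum c_j\,\mathrm{ord}_EK_j)\,\zeta^{-2}\,\partial_x\zeta\otimes\partial_y\zeta$.
Hence all these orders vanish, and (1) applies.
\end{proof}

The use of the irreducibility of such divisors in rigidity problems is due to Huang-Yuan \cite{HY14} and Fang-Huang-Xiao \cite{FHX20}. We need it on arbitrary covers.

\begin{lemma}\label{Lem:Irr}
Let $n\ge2$, and let $\pi:Y\to X$ and $\pi':Y'\to X'$ be surjective morphisms.
Then the pull-back of $h$ vanishes on exactly one mixed divisor $\mathscr D_Y$, and it does so to order one.
\end{lemma}
\begin{proof}
We may assume that $Y$ is smooth.
For general $y\in Y'$, the divisor $\mathscr D_{\pi'(y)}$ is a general translate of a fixed hyperplane section, whose singular locus has codimension $\ge3$ in $X$.
By Kleiman's transversality theorem \cite{Kl74}, its pull-back to $Y$ is a hypersurface that is regular in codimension one, hence normal.
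The preimage of a hyperplane under a morphism from an irreducible projective variety is connected if the image has dimension $\ge2$ \cite[Theorem 3.3.3]{La04}.
So the pull-back is reduced and irreducible.
Thus exactly one component of the zero divisor dominates $Y'$, and it has multiplicity one. It also dominates $Y$, since $\mathscr D_{\pi'(y)}$ moves with $y$.
\end{proof}

Consequently, for $n\ge2$ every algebraic kernel on $V\times V'$ is uniquely of the form $h^kK$, where $K$ is an algebraic kernel that does not vanish identically on $\mathscr D_Y$.
We call $k\ge0$ its \emph{multiplicity}.

\section{On maps preserving $(p,p)$-forms into bounded symmetric domains of arbitrary dimension}\label{Sec:3}
We first show that the maps are algebraic. The case $p<n$ of Theorem \ref{Thm:A} then follows from a statement about kernels, Proposition \ref{Pro:Kernel}.

\subsection{Algebraicity}
The next proof combines the passage to a Zariski closure, as in \cite{HY14}, with the use of vanishing bisectional curvature, as in Mok's metric rigidity theorem \cite{Mok89}.

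\begin{lemma}\label{Lem:Alg}
Suppose that Eq.~\eqref{Eq:Main} holds with $1\le p\le n$ and with targets of any dimension.
Then every $F_j$ of generic rank $\ge p$ is algebraic.
\end{lemma}
\begin{proof}
Discard the other maps, which contribute nothing.
Let $Y$ be the Zariski closure of the image of
\[ J(z)=\big(z,(F_j(z))_j,(dF_j(z))_j\big). \]
It is irreducible. Denote the coordinates on it by $z,w_j,A_j$.
The polarization of Eq.~\eqref{Eq:Main} is a rational identity on $J(U)\times\overline{J(U)}$, so it holds on $Y\times\overline Y$.
Let $x_0=J(z_0)$ be a smooth point of $Y$ at which all $A_j$ have rank $\ge p$.
Near $x_0$ in $Y$ we have, for every constant $\xi\in\Lambda^p\mathbb C^n$,
\begin{equation}\label{Eq:Norms}
\sum_j\lambda_j\lVert(\Lambda^pA_j)\xi\rVert^2_{w_j}=\lVert\xi\rVert^2_z.
\end{equation}

The map $z:Y\to\mathbb C^n$ has the section $J$, so it is a submersion near $x_0$.
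Let $\nu$ be a local holomorphic vector field tangent to its fibres, and put $\nu_j:=dw_j(\nu)$.
The right-hand side of Eq.~\eqref{Eq:Norms} is constant along $\nu$.
The bundles $w_j^*\Lambda^pT\Omega_j$ have seminegative curvature.
Taking the Laplacian along $\nu$ therefore shows that the curvature of each of them in the direction $\nu$ vanishes on $(\Lambda^pA_j)\xi$.

For decomposable $\xi$, this says that the seminegative form $R(\nu_j,\overline{\nu_j},\cdot,\overline{\,\cdot\,})$ has trace zero on any $p$-plane in the image of $A_j$.
Hence $R(\nu_j,\overline{\nu_j},v,\overline v)=0$ for all $v$ in that image.
In terms of the Cartan decomposition this means $[v,\overline{\nu_j}]=0$.
Pairing with the central element of the isotropy algebra shows that $v$ is orthogonal to $\nu_j$.

Now polarize this orthogonality relation, and fix the second variable at $\overline{x_0}$.
It says that the rational function
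\[ \varphi(x):=(\partial_y\log h_{\Omega_j})\big(w_j(x),\overline{w_j(x_0)}\big)\cdot\overline{\nu_j(x_0)} \]
on $Y$ has zero derivative along $J(U)$, where $A_j=dF_j$.
So $\varphi$ is constant on $J(U)$, and hence on $Y$.
Its derivative along $\nu$ at $x_0$ is $-\lVert\nu_j(x_0)\rVert^2$, which must vanish.
Thus $dw_j$ vanishes on $\ker dz$ at a Zariski dense set of points of $Y$, and $w_j$ is algebraic over $\mathbb C(z)$.
\end{proof}

\subsection{Multiplicities along the incidence divisor}
We now consider the identity
\begin{equation}\label{Eq:K}
\sum_j\lambda_j\,\omega_{H_j}^p=\omega_h^p,\qquad\lambda_j>0,
\end{equation}
on $S\times V'$, where $S$ is a submanifold of $V$.
It is preserved when $G$ acts on $X\times X'$, and when an $H_j$ is multiplied by a function $u(x)v(y)$.
Its leading terms along $\mathscr D$ give identities of the same kind on $D_0$.

\begin{lemma}\label{Lem:Leaf}
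Let $S$ be a germ of a submanifold at $e$ with $T_eS\not\subset V_1\oplus V_0$.
Assume that $S_0:=\{a\in V_0:e+a\in S\}$ is a submanifold with $T_aS_0=T_{e+a}S\cap V_0$.
Suppose that Eq.~\eqref{Eq:K} holds near $(e,\overline e)$ in $S\times V'$, with $H_j=h^{\mu_j}u_j$ and $u_j$ holomorphic and nowhere zero.
Put $u_j^0(a,b):=u_j(e+a,\overline e+b)$.
If $p=k+q$ with $1\le k\le\dim S-\dim S_0$ and $0\le q\le\dim S_0$, then on $S_0\times V_0'$ we have
\begin{equation}\label{Eq:Leaf}
\sum_j\lambda_j\,\mu_j^k\,\big(\mu_j\omega_{h_0}+\omega_{u_j^0}\big)^q=\omega_{h_0}^q.
\end{equation}
For $q=0$ this reads $\sum\lambda_j\mu_j^p=1$.
\end{lemma}
\begin{proof}
Fix $(a,b)$ near the origin.
Choose $\alpha_1,\ldots,\alpha_k\in T_{e+a}S$ so that $\alpha_1$ has $V_2$-component $e$, while $\alpha_2,\ldots,\alpha_k$ lie in $V_1\oplus V_0$ and have independent $V_1$-components.
Put $\beta_1=\overline e$, and choose $\beta_2,\ldots,\beta_k\in V_1'$ dual to these components under $L(a,b)$.
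Complete the two lists by any $q$ vectors of $T_aS_0$ and of $V_0'$, respectively.

Multiply $\alpha_1,\beta_1$ by $t$, and multiply $\alpha_i,\beta_i$ by $t^{1/2}$ for $2\le i\le k$.
Evaluate $\omega_{H_j}=\mu_j\omega_h+\omega_{u_j}$ on these vectors at $(e+a,(1-t)\overline e+b)$.
By Eq.~\eqref{Eq:Peirce}, as $t\to0$ the resulting $p\times p$ matrix tends to the block diagonal matrix $\mu_j{\bf I}_k\oplus(\mu_j\omega_{h_0}+\omega_{u_j^0})$.
Likewise the matrix of $\omega_h$ tends to ${\bf I}_k\oplus\omega_{h_0}$. Take determinants.
\end{proof}

The next lemma bounds the multiplicities on an arbitrary subvariety. In it, $n=1$ is allowed.

\begin{lemma}\label{Lem:Bound}
Let $S\subset V$ be a germ of an algebraic submanifold with $\dim S\ge p\ge1$.
Let $H_j=h^{k_j}K_j$ satisfy Eq.~\eqref{Eq:K} on $S\times V'$, where $k_j\ge0$ and the $K_j$ are algebraic kernels.
On a product of finite covers where the $K_j$ are rational, let $\mathscr E$ be a component of the preimage of $\mathscr D$, and put $\mu_j:=\mathrm{ord}_{\mathscr E}H_j\ge k_j$.
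Then
\[ \sum_j\lambda_j\,\mu_j\,k_j^{p-1}\le1,\qquad\text{and in particular}\quad\sum_j\lambda_jk_j^p\le1. \]
\end{lemma}
\begin{proof}
We use induction on $r$.
Let $\mathscr D_S$ be the part of $\mathscr D$ lying over the Zariski closure of $S$.
It is irreducible, and it dominates both factors because $\dim S\ge1$.
The component $\mathscr E$ maps onto $\mathscr D_S$, so it is mixed.

Choose a general point of $\mathscr E$.
There the covers are unramified, and the finitely many functions of $x$ or of $y$ that make up the $K_j$ are holomorphic.
Also $H_j=h^{\mu_j}u_j$ with units $u_j$.
The point lies in $\mathscr D^\circ$, and we move it to $(e,\overline e)$ by an element of $G$.

The hypotheses of Lemma \ref{Lem:Leaf} hold at this point.
Indeed, for fixed $x$ the covectors $\partial_xh(x,y)$, $y\in\mathscr D_x^\circ$, span $T_x^*X$, so $T_eS\not\subset V_1\oplus V_0$.
Moreover, the local projection of $\mathscr D_S$ to the space of leaves has constant rank near a general point.
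Its fibre through $(e,\overline e)$ is $S_0\times V_0'$, and this fibre is tangent to the kernel $(TS\cap V_0)\times V_0'$ of the differential.

Put $k:=\min(p,\dim S-\dim S_0)\ge1$ and $q:=p-k\le\dim S_0$.
If $q=0$, then $\sum\lambda_j\mu_j^p=1$ and we are done. This covers the case $r=1$.
If $q\ge1$, then Eq.~\eqref{Eq:Peirce} gives
\[ h_0^{\mu_j}u_j^0=h_0^{k_j}K_j^0,\qquad K_j^0(a,b):=\lim_{t\to0}t^{k_j-\mu_j}K_j\big(e+a,(1-t)\overline e+b\big). \]
The function $K_j^0$ is a nonzero Taylor coefficient in $t$ of a finite sum of products, so it is an algebraic kernel on $S_0\times V_0'$.
Thus Eq.~\eqref{Eq:Leaf} is an identity of the form \eqref{Eq:K} on $D_0$, with coefficients $\lambda_j\mu_j^k$ for those $j$ with $\mu_j>0$.
By induction, $\sum\lambda_j\mu_j^kk_j^q\le1$.
Since $\mu_j^kk_j^q\ge\mu_jk_j^{p-1}$, the lemma follows.
\end{proof}

\begin{proposition}\label{Pro:Kernel}
Let $1\le p\le n-1$, and let $H_j$ be algebraic kernels on $V\times V'$ of multiplicities $k_j$ satisfying Eq.~\eqref{Eq:K}.
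Then $\sum\lambda_jk_j^p=1$, and $\omega_{H_j}=k_j\omega_h$ whenever $k_j>0$.
\end{proposition}
\begin{proof}
Write $H_j=h^{k_j}K_j$ on $Y\times Y'$, where $Y\to X$ and $Y'\to X'$ are normal finite covers.
For $p=1$, the double pole along $\mathscr D_Y$ gives $\sum\lambda_jk_j=1$. Then $\sum\lambda_j\omega_{K_j}=0$, and Lemma \ref{Lem:Kernel} applies.

Assume now that $p\ge2$, so that $n\ge3$. We use induction on $r$.
Put
\[ c_j:=\lambda_jk_j^{p-1},\qquad\sigma:=\sum_jc_j\,\omega_{K_j}. \]
In Steps 1 and 2 we work at a general point of $\mathscr D_Y$, moved to $(e,\overline e)$ by an element of $G$. The $K_j$ are units there.

\medskip
\noindent\emph{Step 1: We have $\sum\lambda_jk_j^p=1$, and $\omega_{K_j}$ vanishes on $\mathcal N\times\mathcal N'$ whenever $k_j>0$.}

Apply Lemma \ref{Lem:Leaf} with $S=V$ and $K_j^0(a,b):=K_j(e+a,\overline e+b)$.
Suppose first that $p\le\rho+1$.
The choice $q=0$ gives $\sum\lambda_jk_j^p=1$, which is all we need if $r=1$.
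If $r\ge2$, the choice $q=1$ then gives $\sum c_j\omega_{K_j^0}=0$, and Lemma \ref{Lem:Kernel} applies.

Suppose next that $q:=p-\rho-1\ge1$.
Since $p\le n-1$, we have $q\le\dim V_0-1$.
So the induction hypothesis applies to Eq.~\eqref{Eq:Leaf} with $k=\rho+1$.
For $k_j>0$, the kernel $h_0^{k_j}K_j^0$ has a multiplicity $k_j'\ge k_j>0$, and we obtain $k_j\omega_{h_0}+\omega_{K_j^0}=k_j'\omega_{h_0}$.
Now Eq.~\eqref{Eq:Leaf} with $k=\rho+1$ and with $k=\rho\ge1$ gives
\[ \sum_{k_j>0}\lambda_jk_j^{\rho+1}(k_j')^{q}=1=\sum_{k_j>0}\lambda_jk_j^{\rho}(k_j')^{q+1}. \]
Hence $k_j'=k_j$, and both assertions follow.

\medskip
\noindent\emph{Step 2: If $r\ge2$, then $\sigma$ vanishes on $\mathcal H\times\mathcal N'$. If $r=1$, then $\sigma$ vanishes on all Levi-orthogonal pairs in $\mathcal H\times\mathcal H'$.}

Choose a basis of $V$ adapted to the Peirce decomposition, with first vector $e$. Take the basis of $V'$ dual to it under $1\oplus L(0,0)\oplus\omega_{h_0}(0,0)$.
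Multiply the vectors of $V_2,V_1,V_0$ and of their conjugates by $\tau^2,\tau,1$, respectively.
At the point $(e,(1-\tau^2)\overline e)$, the matrix of $\omega_h$ is then ${\bf I}_n$.
The matrix of $\omega_{H_j}$ is $k_j{\bf I}_n+N_j(\tau)$, where $N_j$ is the matrix of $\omega_{K_j}$.

Put $\kappa=1$ if $r\ge2$ and $\kappa=2$ if $r=1$.
By Step 1, $N_j=O(\tau^\kappa)$ whenever $k_j>0$.
Let $i\ne l$ be two indices different from $1$.
Since $2\le p\le n-1$, there is a set $I$ of $p-1$ indices that contains $1$ and avoids $i$ and $l$.
Consider the minor with rows $I\cup\{i\}$ and columns $I\cup\{l\}$.
For ${\bf I}_n$ it is zero.
For $k_j>0$ it equals $k_j^{p-1}(N_j)_{il}+O(\tau^{2\kappa})$, up to a sign independent of $j$.
For $k_j=0$ it is $O(\tau^4)$, because of the first row and the first column.
So Eq.~\eqref{Eq:K} yields
\[ \sum_jc_j(N_j)_{il}=O(\tau^{2\kappa}). \]

If $r\ge2$, take $i$ in $V_1$ and $l$ in $V_0'$. The coefficient of $\tau$ shows that $\sigma(V_1,V_0')=0$, and $\sigma(V_0,V_0')=0$ by Step 1.
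If $r=1$, take $i$ in $V_1$ and $l$ in $V_1'$. The coefficient of $\tau^2$ gives the claim, since any two nonzero Levi-orthogonal vectors occur in this way for some basis.

\medskip
Suppose now, for a contradiction, that $\omega_{K_{j_0}}\ne0$ for some $j_0$ with $k_{j_0}>0$.
By Lemma \ref{Lem:Kernel}, $K_{j_0}$ vanishes on a mixed divisor $E\ne\mathscr D_Y$.
The divisor $\mathscr D_Y$ is the pull-back of $\mathscr D$ under a finite map, so it is an ample Cartier divisor.
Hence $E\cap\mathscr D_Y$ is nonempty and of pure dimension $2n-2$. Let $Z$ be one of its components.

\medskip
\noindent\emph{Step 3: $Z$ does not dominate both $Y$ and $Y'$.}

Suppose that it does.
By (H1), a general point of $Z$ lies over $\mathscr D^\circ$. The covers are unramified there, and all $K_j$ are holomorphic.
Let $\zeta$ be a local equation of $Z$ in $\mathscr D_Y$.
As $Z$ dominates both factors, we may assume that $d\zeta$ is nonzero on $\mathcal H$ and on $\mathcal H'$.
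Put
\[ \theta:=\sum_jc_j\,\partial_y\log K_j,\qquad\mu:=\sum_jc_j\,\mathrm{ord}_Z\big(K_j|_{\mathscr D_Y}\big)>0. \]
A section $\beta$ of $\mathcal H'$ is tangent to $\mathscr D_Y$, so $\theta(\beta)-\mu\,(\beta\zeta)/\zeta$ is holomorphic.
For Levi-orthogonal sections $\alpha$ of $\mathcal H$ and $\beta$ of $\mathcal H'$, we have $\partial_\alpha\beta\in\mathcal H'$, and therefore
\begin{equation}\label{Eq:Poles}
-\sigma(\alpha,\beta)=\alpha\big(\theta(\beta)\big)-\theta(\partial_\alpha\beta)
=\mu\left[\alpha\Big(\frac{\beta\zeta}{\zeta}\Big)-\frac{(\partial_\alpha\beta)\zeta}{\zeta}\right]+\text{holomorphic}.
\end{equation}
If the left-hand side vanishes, the double pole shows that $(\alpha\zeta)(\beta\zeta)=0$ on $Z$.

For $r=1$ the Levi form is nondegenerate of rank $n-1\ge2$.
So there is a Levi-orthogonal pair of sections with $\alpha\zeta\ne0$ and $\beta\zeta\ne0$ at the chosen point. This contradicts Step 2.

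For $r\ge2$, Step 2 applies to all sections $\alpha$ of $\mathcal H$ and $\beta$ of $\mathcal N'$.
Choosing $\alpha$ with $\alpha\zeta\neq0$, we find that $\beta\zeta=0$ on $Z$ for every such $\beta$.
Then $(\beta\zeta)/\zeta$ is holomorphic, and Eq.~\eqref{Eq:Poles} gives $(\partial_\alpha\beta)\zeta=0$ on $Z$ for all $\alpha$ and $\beta$.
By Lemma \ref{Lem:Gauss}, $d\zeta$ vanishes on $\mathcal H'$, which is a contradiction.

\medskip
\noindent\emph{Step 4: Conclusion.}

By symmetry we may assume that $Z$ does not dominate $Y$.
The fibres of $\mathscr D_Y\to Y$ have dimension $n-1$.
Hence $Z$ maps onto a prime divisor $W\subset Y$, and $Z$ is a component of $\mathscr D_Y\cap(W\times Y')$. It is a mixed divisor of $W\times Y'$.
After acting by $G$, we may assume that the image of $W$ in $X$ meets $V$.

Write $K_j=\sum_ia_{ji}(x)b_{ji}(y)$ with the $b_{ji}$ linearly independent.
Multiply $K_j$ by a function of $x$ so that $\min_i\mathrm{ord}_Wa_{ji}=0$.
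Then $K_j$ restricts to a kernel on $W\times Y'$, and Eq.~\eqref{Eq:K} restricts as well.
The function $K_{j_0}$ is regular at a general point of $Z$ and vanishes on $E\supset Z$.
So the orders $\mu_j$ of the restricted $H_j$ along $Z$ satisfy $\mu_j\ge k_j$ and $\mu_{j_0}>k_{j_0}$.

At a general point, $W$ is a germ of an algebraic submanifold of $V$ of dimension $n-1\ge p$.
Lemma \ref{Lem:Bound} and Step 1 now give
\[ 1\ge\sum_j\lambda_j\mu_jk_j^{p-1}>\sum_j\lambda_jk_j^p=1. \]
This contradiction proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:A} for $p<n$}
We use the following result of Mok \cite{Mok12} (see also \cite{CU03}).
A germ of a holomorphic isometry, up to a constant, from an irreducible bounded symmetric domain $D$ into a bounded symmetric domain extends to a holomorphic isometric embedding of $D$. This embedding is totally geodesic if $D$ has rank $\ge2$.

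\begin{proof}[Proof of Theorem \ref{Thm:A} for $p<n$]
Discard the maps of generic rank $<p$.
By Lemma \ref{Lem:Alg}, the functions $H_j(x,y):=h_{\Omega_j}(F_j(x),\overline{F_j}(y))$ are algebraic kernels. They satisfy Eq.~\eqref{Eq:K}.
By Proposition \ref{Pro:Kernel}, their multiplicities satisfy $\sum\lambda_jk_j^p=1$, and $F_j^*\omega_{\Omega_j}=k_j\omega_D$ whenever $k_j>0$.
Subtracting these terms from Eq.~\eqref{Eq:Main} leaves
\[ \sum_{k_j=0}\lambda_jF_j^*\omega_{\Omega_j}^p=0. \]
Each term is a nonzero positive form, so the sum is empty.
Thus every remaining $F_j$ is a holomorphic isometry up to the constant $k_j$, and Mok's theorem completes the proof.
\end{proof}

\begin{remark}\label{Rem:Top}\text{}
\begin{enumerate}
\item[(1)] Proposition \ref{Pro:Kernel} is false for $p=n$.
On $\mathbb B^3$ take $K=x_1y_2-y_3$.
Then $\omega_K$ is a multiple of $dx_1\otimes d(y_3/y_2)$, and its trace with respect to $\omega_h$ is zero. Hence $\omega_{hK}^3=\omega_h^3$.
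This kernel is not Hermitian, so it does not come from a holomorphic map. It shows that the case $p=n$ with larger targets needs a further use of the real structure.
\item[(2)] After the substitution $y\mapsto-y$, the same proof treats \emph{algebraic} maps from an irreducible Hermitian symmetric space of compact type into projective spaces of any dimension, for $p<n$. We have no analogue of Lemma \ref{Lem:Alg} in that setting.
\end{enumerate}
\end{remark}

\section{On equidimensional maps preserving arbitrary invariant forms}\label{Sec:4}
\subsection{Proof of Theorem \ref{Thm:B}}
For a space $M$ of compact type with noncompact dual $D$, put $h_M(x,y):=h_D(x,-y)$, so that $\omega_M=\sqrt{-1}\partial\overline\partial\log h_M$.
Fact (H1) and Lemma \ref{Lem:Irr} carry over under $y\mapsto-y$.
In this section no algebraicity is needed.

\begin{lemma}\label{Lem:Pole}
Let $M$ be an irreducible Hermitian symmetric space of compact or noncompact type, and let $\eta\ne0$ be an invariant $(p,p)$-form on $M$, $p\ge1$.
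Then the polarization of $\eta$ is a rational form on $X\times X'$ whose polar set is exactly $\mathscr D$.
\end{lemma}
\begin{proof}
The value of $\eta$ at the origin is invariant under the complexified isotropy group.
So it extends to a $G$-invariant regular form on the orbit $(X\times X')\smallsetminus\mathscr D$, and this form is the polarization of $\eta$.
The rational manifold $X\times X'$ has no nonzero holomorphic form of positive degree. So the form has a pole along the irreducible divisor $\mathscr D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:B}]
The sum over a congruence class is the pull-back of an invariant form under any one map of the class.
Merge each class into a single term, and discard the terms that vanish.
It suffices to derive a contradiction from a nonempty relation $\sum_jF_j^*\eta_j=0$ in which all $\eta_j\ne0$ and no two indices are congruent.

Shrink $U$ so that each $F_j$ takes values in a Harish-Chandra chart of the compact space $X_j$ associated with $M_j$.
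Let $Y$ be a smooth projective model of the Zariski closure of the image of $J=(z,(F_j)_j,(dF_j)_j)$.
Choose it so that the $F_j$ become surjective morphisms $\pi_j:Y\to X_j$.
The differentials $dF_j$ become generically invertible matrices $A_j$ of rational functions on $Y$.
By Zariski density, the polarized relation holds on $Y\times\overline Y$:
\begin{equation}\label{Eq:Rel}
\sum_j\big(\Lambda^pA_j(x)\big)^T\,\eta_j\big(\pi_j(x),\overline{\pi_j}(y)\big)\,\Lambda^p\overline{A_j}(y)=0.
\end{equation}

Let $\mathscr D_j$ be the unique mixed zero divisor of $H_j:=h_{M_j}(\pi_j(x),\overline{\pi_j}(y))$, given by Lemma \ref{Lem:Irr}.
At its general point the matrices $A_j(x)$ and $\overline{A_j}(y)$ are regular and invertible, and $\pi_j\times\overline{\pi_j}$ is a submersion.
By Lemma \ref{Lem:Pole}, the $j$-th term of Eq.~\eqref{Eq:Rel} has a pole along $\mathscr D_j$, and it has no other mixed pole.
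These poles must cancel, so $\mathscr D_i=\mathscr D_j$ for some $i\ne j$.

Both $H_i$ and $H_j$ vanish to order one on this divisor. By Lemma \ref{Lem:Kernel}, $H_i=u(x)v(y)H_j$.
Restricting to $J(U)$ gives
\[ \partial\overline\partial\log h_{M_i}(F_i,\overline{F_i})=\partial\overline\partial\log h_{M_j}(F_j,\overline{F_j}), \]
that is, $F_i^*\omega_{M_i}=\pm F_j^*\omega_{M_j}$.
Both forms are generically positive, so the sign is $+$.
Thus $F_i\circ F_j^{-1}$ is a local holomorphic isometry between simply connected symmetric spaces, and it extends to a global one.
So $i$ and $j$ are congruent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:A} for $p=n$]
Discard the maps of generic rank $<n$. The remaining targets have dimension $n$.
Apply Theorem \ref{Thm:B} with $F_0$ the inclusion $U\subset D$, $\eta_0=-\omega_D^n$ and $\eta_j=\lambda_j\omega_{\Omega_j}^n$.
A class not containing $0$ would give a vanishing sum of nonzero positive forms.
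Hence every $F_j$ extends to a biholomorphic isometry $D\to\Omega_j$, and $\sum\lambda_j=1$.
\end{proof}

\subsection{Applications to self-maps and to modular correspondences}
\begin{proof}[Proof of Corollary \ref{Cor:Self}]
Apply Theorem \ref{Thm:B} with $F_0$ the inclusion, $\eta_0=-c\,\eta$ and $\eta_j=\lambda_j\eta$.
If a class $C$ did not contain $0$, its sum would be $(\sum_{j\in C}\lambda_j)F_i^*\eta\ne0$, where $i\in C$.
So every index is congruent to $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Mod}]
Over a small open set near a general point of $D/\Gamma$, the branches of $\mathrm{pr}_2\circ\mathrm{pr}_1^{-1}$ lift to local biholomorphisms $F_1,\ldots,F_d$ of $D$.
The hypothesis says that $\sum_jF_j^*\eta=c\,\eta$.
By Corollary \ref{Cor:Self}, $F_1$ extends to some $g\in\mathrm{Aut}(D)$.
By the identity theorem, $Z$ contains the image of the graph of $g$.
Since both projections are generically finite, $\Gamma g\Gamma$ is a finite union of left cosets and a finite union of right cosets of $\Gamma$.
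Hence $g$ commensurates $\Gamma$, and the irreducible variety $Z$ is the modular correspondence defined by $g$.
\end{proof}

\end{document}
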